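\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact singularity spectrum of self-organized criticality\\ in the planar sandpile}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I derive a singularity spectrum from the toppling rules of the two-dimensional Bak--Tang--Wiesenfeld sandpile. Grains are dropped in turn along one edge of the stationary pile. The probability that the front of the next avalanche reaches distance $r$, given the earlier avalanches, is proved to have moments $r^{-(q+\sqrt q)/2+o(1)}$ for every $q>0$. Its spectrum is the increasing, strictly concave function $f(\alpha)=1-1/(16\alpha-8)$. The same moments govern the avalanche radius and size for $0<q\le2$. The usual power law arises from the single point $\alpha=3/4$ of the spectrum, which also determines how well large avalanches can be predicted.
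\end{abstract}

A slowly driven sandpile settles, without tuning, into a state with avalanches of all sizes \cite{BTW}. This is the standard example of self-organized criticality (SOC). Multifractality (MF) is another form of scale invariance, in which a continuum of exponents $\alpha$ is organized by a singularity spectrum $f(\alpha)$ \cite{Halsey}. Simulations have long suggested that sandpiles display both \cite{KNWZ,TDS}, but the analytical results concern single exponents. They include the size exponent $3/2$ for avalanches started at an open boundary \cite{IKP} and the bulk exponents in dimensions $d\ge5$ and $d=3$ \cite{Hut,LLS}. In the plane there are bounds \cite{BHJ}, and the finiteness of bulk avalanches was proved only recently \cite{BR}.

Canessa \cite{Can} proposed that SOC and MF have a common analytical basis, and that SOC is marked by a monotonically increasing spectrum in place of the familiar cap. That spectrum comes from a postulated Ginzburg--Landau kink with adjustable parameters, and is not tied to a toppling rule. Exact spectra are known for conformally invariant curves \cite{Dup,GMS}, and avalanche frontiers appear numerically to be such curves \cite{Sab}. The closest earlier result is that of Alberts, Binder and Viklund \cite{ABV} on boundary collisions of the Schramm--Loewner evolution SLE$_\kappa$. At $\kappa=8$ their dimension spectrum is $1-1/(8\beta)$, and the function found below is this one with $\beta=2\alpha-1$. Their theorem concerns the continuum curve. To my knowledge, no such spectrum has been derived for the avalanches of the sandpile itself.

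In this communication I derive one, with no free parameter. The multifractal quantity is the probability of a large avalanche, conditioned on the avalanches that came before it. What is new is this identification, together with the control of all scales from the lattice spacing upwards, which convergence to SLE does not by itself provide. The use of blocks of scales to pass from a scaling limit to lattice exponents follows the general strategy of \cite{SW}.

Consider the square $\Lambda=\{1,\dots,L\}^2$. A site holding at least four grains topples and sends one grain along each of its bonds. Bonds that leave $\Lambda$ lead to a common sink. The pile starts in its stationary state, which is uniform on the recurrent configurations and is preserved by every addition \cite{Dhar}. One grain is added at each of the sites $b_j=(j,1)$, in the order $j=1,\dots,L$, and the pile relaxes after each addition. Every avalanche in this sweep is thus an ordinary boundary avalanche of the stationary pile.

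Let $A_j$, the {\em footprint}, be the set of sites that topple in avalanche $j$. No site topples twice, so $|A_j|$ is the avalanche size. The {\em front} of the avalanche is the set of bonds joining $A_j$ to sites of $\Lambda$ outside $A_1\cup\dots\cup A_j$. Given the {\em record} $\mathcal R=(A_1,\dots,A_{j-1})$, define three forecasts:
\begin{align*}
\pi^F&={\bf P}\{\text{the front reaches distance $r$ from $b_j$}\mid\mathcal R\},\\
\pi^R&={\bf P}\{A_j\text{ reaches distance $r$ from $b_j$}\mid\mathcal R\},\\
\pi^S&={\bf P}\{|A_j|\ge r^2\mid\mathcal R\}.
\end{align*}
Angular brackets will denote expectation. Put
\begin{equation}
\xi(q)=\frac{q+\sqrt q}{2},\qquad I(\alpha)=\frac1{16\alpha-8}.
\end{equation}

\medskip\noindent
{\bf Theorem.} {\em Let $r\to\infty$ with $r/L\to0$. Uniformly in $L/3\le j\le 2L/3$,
\begin{equation}\label{main}
\langle\pi^q\rangle=r^{-\xi(q)+o(1)},\qquad
{\bf P}\{\pi\ge r^{-\alpha}\}=r^{-I(\alpha)+o(1)}.
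\end{equation}
For $\pi=\pi^F$ this holds for all $q>0$ and $\alpha>1/2$. For $\pi=\pi^R$ and $\pi=\pi^S$ it holds for $0<q\le2$ and $\alpha\ge(4+\sqrt2)/8$, and the lower bounds hold for all $q>0$ and $\alpha>1/2$.}
\medskip

The two functions are Legendre transforms of one another: $\xi(q)=\min_\alpha[q\alpha+I(\alpha)]$, with the minimum at $\alpha=1/2+1/(4\sqrt q)$. By Markov's inequality it is therefore enough to show, for each $\varepsilon>0$ and all large $r$, that
\begin{align}
\langle\pi^q\rangle&\le r^{-\xi(q)+\varepsilon},\label{U}\\
{\bf P}\{\pi\ge r^{-\alpha-\varepsilon}\}&\ge r^{-I(\alpha)-\varepsilon}.\label{Lo}
\end{align}
I first express the forecasts through a random walk in a random channel. I then show that the logarithm of the conformal width of the channel performs a Brownian motion, and deduce Eqs.~(\ref{U}) and (\ref{Lo}).

Standard estimates for conformal maps \cite{Law} and random walks \cite{LL} are used freely. In particular, Beurling's estimate bounds by $C(r/r')^{1/2}$ the probability that a walk or a Brownian motion crosses an annulus of radii $r<r'$ while avoiding a connected set that also crosses it. With the invariance principle it gives the following {\em comparison principle}. Take a connected obstacle of diameter at least $r$, and a target disc or circle on the scale $r$. The probabilities that the walk and the Brownian motion reach the target before the obstacle, or before its unit neighbourhood, differ by $o(1)$. This is uniform in the obstacle, provided the target may be slightly enlarged or shrunk.

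\medskip
{\em From avalanches to a random walk}:
Let $e_j$ be the bond from $b_j$ down to the sink. Let $T$ be the uniform spanning tree of $\Lambda$ and the sink. Then the footprints have the same joint law as the sets
\begin{equation}\label{tree}
A_j=\{z:\text{ the path in $T$ from $z$ to the sink ends with }e_j\}.
\end{equation}
This is a version of the burning bijection \cite{MD,CLB}. To see it, continue the sweep by adding one grain through each remaining sink bond. By Dhar's burning test \cite{Dhar}, every site then topples exactly once. Deliver the moving grains one at a time in a fixed order, and mark for each site the bond carrying the grain that makes it topple. The marked bonds form a spanning tree that satisfies Eq.~(\ref{tree}). From this tree one can replay the process and recover each height, as four minus the number of grains received up to the toppling. The map is thus injective. It is bijective because recurrent configurations and spanning trees are equally numerous \cite{Dhar,MD}.

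Put the origin at the foot of $e_j$, so that the open boundary lies on the real axis. Write $B(r)$ for the disc of radius $r$ about the origin. The dual tree $T^*$ is a uniform spanning tree of the grid of faces, with free boundary. Up to holding times, the walk on this grid is a planar simple random walk folded across the real axis, and I shall unfold it when convenient.

Let $v^\pm=(\pm\frac12,\frac12)$ be the faces next to $e_j$, and let $v_c$ be the lower left corner face. Let $\Gamma$ be the path in $T^*$ from $v^-$ to $v_c$. A path in $T$ never crosses $T^*$. Hence $\Gamma$, closed up by the duals of $e_1,\dots,e_{j-1}$, encloses exactly $A_1\cup\dots\cup A_{j-1}$. In particular the record determines $\Gamma$. In the same way, $A_j$ is enclosed by the path in $T^*$ from $v^+$ to $v^-$ and the dual of $e_j$. Now run Wilson's algorithm \cite{Wil} for $T^*$ with root $v^-$, starting from $v_c$, then from the faces enclosed by $\Gamma$, and then from $v^+$. This gives the following description.

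\begin{itemize}
\item[($\star$)] Given the record, run a dual walk from $v^+$ until it hits $\Gamma$. Then $A_j$ is enclosed by the loop erasure of this walk, the piece of $\Gamma$ leading back to $v^-$, and the dual of $e_j$. The front consists of the bonds inside $\Lambda$ that are crossed by the loop erasure.
\end{itemize}

To study $\Gamma$, I reveal the earlier footprints in the reverse order $A_{j-1},A_{j-2},\dots$, by following the Peano curve that separates $T$ from $T^*$. It starts at the foot of $e_{j-1}$ and keeps $T$ on its left. Let $K$ be the part traced so far, $\rho=\max_{z\in K}|z|$ its radius, and $\Sigma$ the subtree of $T^*$ that it has touched. Conditionally on $K$, the rest of the curve is the Peano curve of the unexplored domain \cite{LSW}.

While $\rho<L/4$, both $K$ and $\Sigma$ lie in the closed region between $\Gamma$ and the axis. So the unfolded walk in ($\star$) stays, until it is stopped, in the simply connected domain
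\[
\Omega=\mathbb C\setminus\big((-\infty,0]\cup K\cup K^{\rm refl}\big),
\]
where $K^{\rm refl}$ is the mirror image of $K$. At a step when $K$ first leaves a disc, the circular arc from its tip to the positive axis cuts off an unexplored region $\mathcal O$. This region is the channel. It is bordered by $\Sigma$, the axis and the arc, and the dual grid is intact inside it.

\medskip
{\em The conformal width of the channel}:
Let $g(z)=z+2t/z+\dots$ map the upper half-plane minus $K$ onto the upper half-plane. It obeys Loewner's equation $dg=2\,dt/(g-W)$, where $W$ is the image of the tip. Define
\[
V=g(0),\qquad X=V-W>0,\qquad D(y)=g(y)-V,\qquad ds=dt/X^2 .
\]
I call $X$ the width and $s$ the clock. By reflection, $g-V$ maps $\Omega$ conformally onto $\mathbb C\setminus(-\infty,0]$. Loewner's equation gives $dV=2X\,ds$ and
\begin{equation}\label{ode}
d\ln D=-\frac{2X\,ds}{X+D},\qquad
d\ln\frac{D}{g'(y)}=-\frac{2XD\,ds}{(X+D)^2}.
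\end{equation}
In particular $D(y)$ decreases in time for $y>0$, starting from $y$. One also has the standard bounds
\begin{equation}\label{rad}
|g(z)-z|\le3\rho,\qquad X\le C\rho,\qquad \rho\le C\big(\max|W|+\sqrt t\,\big),
\end{equation}
where the maximum is over earlier times. By Beurling's estimate, one lattice step changes $X$ by $O(\sqrt\rho)$.

The only input on scaling limits is Theorem 4.4 of Lawler, Schramm and Werner \cite{LSW}, which says the following. Take a lattice domain bounded by a wired primal arc and a wired dual arc, and a point $z_0$ from which both arcs have harmonic measure bounded below. Map the domain to the half-plane so that the Peano curve runs from $0$ to $\infty$ and $z_0$ goes to the unit circle. As the distance from $z_0$ to the boundary tends to infinity, the driving function converges in law to $\sqrt8$ times a standard Brownian motion. The convergence is uniform on compact time intervals and uniform over domains.

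\medskip\noindent
{\bf Lemma.} {\em Given $a,\bar s,\delta>0$, there is $r_*$ with the following property. Stop the exploration after a step at which $\rho\le aX$ and $r_*\le X\le L/r_*$. Conditionally on the past, the increment of $\ln X$ over the next $\bar s$ units of the clock can be coupled to $\sqrt8$ times a standard Brownian motion, with uniform error less than $\delta$ outside an event of probability $\delta$.}
\medskip

For the proof, let $W_0,V_0,X_0$ be the values at the stopping step. Compose $g$ with $\psi(w)=(w-W_0)/(V_0-w)$, which sends the tip to $0$, the origin to $\infty$, and $\infty$ to $-1$. Let $z_0$ be the preimage of $i$. Both arcs have harmonic measure $1/2$ from $z_0$, and by Koebe's distortion theorem its distance to the boundary is at least $c(a)X_0$.

The unexplored lattice domain differs from the slit half-plane only within unit distance of $K$ and beyond distance $L/3$. By Beurling's estimate, these differences change the normalized conformal maps by $o(1)$, both now and as the curve is continued. So the quoted theorem applies. The continued curve has a Loewner chain $G_\sigma$ whose driving function $U_\sigma$ is close in law to $\sqrt8$ times a Brownian motion.

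Put $\zeta=U-G(-1)$. The updated map $g$ is recovered from $G$ by the M\"obius transformation that returns $G(-1)$ to infinity:
\[
g-V=-\frac{X_0\,G'(-1)}{G-G(-1)} .
\]
Evaluating this at the tip gives $X=X_0G'(-1)/\zeta$. Differentiating it at the origin gives $\exp(-2\int dt/X^2)=G'(-1)=\exp(-2\int d\sigma/\zeta^2)$, so that $ds=d\sigma/\zeta^2$. When $U$ is exactly $\sqrt8$ times a Brownian motion, It\^o's formula gives
\[
d\ln\zeta=\frac{dU}{\zeta}-2\,ds,\qquad d\ln G'(-1)=-2\,ds,\qquad\text{hence}\quad d\ln X=-\frac{dU}{\zeta}.
\]
Thus $\ln X$ is a driftless Brownian motion of variance $8$ in the clock $s$. A bounded range of $s$ corresponds to a bounded range of $\sigma$ on which $\zeta$ stays away from zero. On such a range $s$ and $X$ depend continuously on $U$, and the Lemma follows.

\medskip
{\em Upper bound for the front}:
Fix a large number $M$, and then a much larger $r_0$. Put $r_k=M^kr_0$. Let $n_k$ be the step at which $K$ first leaves $B(r_k)$, and let $\mathcal F_k$ be the history up to that step.

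In the domain $\Omega$ at step $n_{k+1}$, let $C_k$ be the arc of the circle $|z|=20r_k$ that contains the point $20r_k$. It separates $v^+$ from infinity. Let $p_k$ be the largest probability that a walk, started from the end of a dual edge in this domain crossing $C_k$, reaches radius $10r_{k+1}$ without leaving the domain. Then $p_k$ is determined by $\mathcal F_{k+1}$.

Consider a walk started at any point joined to $v^+$ within $\Omega\cap B(12r_l)$, with $\Omega$ taken at step $n_N$ or later. The strong Markov property gives
\begin{equation}\label{chain}
{\bf P}\{\text{it reaches radius $10r_N$ inside }\Omega\}\le\prod_{l\le k<N}p_k .
\end{equation}
I claim that, for $M$ and $r_0$ large,
\begin{equation}\label{block}
\langle p_k^{\,q}\mid\mathcal F_k\rangle\le M^{-\xi(q)+\varepsilon}.
\end{equation}
By ($\star$), $\pi^F\le\prod_{k<N}p_k$ whenever $10r_N\le r/2$. So Eq.~(\ref{block}) implies Eq.~(\ref{U}) for the front, after adjusting $\varepsilon$.

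To prove the claim, put $y=40r_k$ and $D=D(y)$, evaluated at step $n_{k+1}$. An annulus separates $C_k$ from the ray $[y,\infty)$, so their extremal distance in $\Omega$ is bounded below. Suppose that the image of $C_k$ under $g-V$ reaches modulus $\lambda D$ with $\lambda>1$. Then every circle with radius between $D$ and $\lambda D$ contains an arc joining the two images, and the extremal distance is at most $2\pi/\ln\lambda$. Hence the image of $C_k$ lies in $B(CD)$. The same holds with the starting edge attached to $C_k$.

By Eq.~(\ref{rad}), the image of the circle of radius $9r_{k+1}$ lies outside $B(r_{k+1})$. Beurling's estimate in the slit plane and the comparison principle therefore give
\begin{equation}\label{pk}
p_k\le CM^{-1/2}(D/y)^{1/2}+o(1),
\end{equation}
where $o(1)$ tends to zero as $r_0\to\infty$ at fixed $M$.

It remains to estimate $D/y$. Take a small $\eta>0$, and put $x_1=M^\eta r_k$ and $x_2=M^{1-\eta}r_k$. Up to step $n_k$ one has $X<x_1$. There are two possibilities.

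Suppose first that $X<x_2$ up to step $n_{k+1}$. Since $W=V-X$ and $dt=X\,dV/2$, Eq.~(\ref{rad}) gives $\rho\le C(V+x_2)$. So $V$ increases by at least $cMr_k$ between steps $n_k$ and $n_{k+1}$. As $d\ln D=-dV/(X+D)$, it follows that $D/y\le\exp(-cM^\eta)$.

Otherwise $X$ passes $x_1$ and then reaches $x_2$. Let $\Theta$ be the clock time that it spends above $x_1$ in between. By Eq.~(\ref{ode}),
\[
(D/y)^{q/2}\le e^{-q'\Theta},\qquad q'=\frac{q}{1+40M^{-\eta}} .
\]
Apply the Lemma, with $a=M$, at the first step with $X\ge x_1$. For a Brownian motion, the time spent above its starting point before rising by $\ell$ has the law of the hitting time of $\ell$ for the reflected motion. For variance $8$, its Laplace transform at $q'$ is $1/\cosh(\ell\sqrt{q'}/2)$. Here $\ell=(1-2\eta)\ln M+o(1)$. The functional $e^{-q'\Theta}$ is bounded and almost surely continuous, so taking $\bar s$ large gives
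\[
\langle(D/y)^{q/2}\mid\mathcal F_k\rangle\le 2M^{-(1-2\eta)\sqrt{q'}/2}+e^{-c\,qM^\eta/2}+o(1).
\]
Together with Eq.~(\ref{pk}), this proves Eq.~(\ref{block}) for $\eta$ small and $M$ large.

\medskip
{\em Upper bound for the radius and the size}:
A footprint can be large although its front is small, because the loop in ($\star$) includes a piece of $\Gamma$. Let $N$ be the largest index with $100r_N\le r$. Call a vertex of $\Gamma$ {\em late} if $\Gamma$, followed from $v^-$, leaves $B(r/2)$ before reaching it. For $A_j$ to reach distance $r$, the walk from $v^+$ must leave $B(r/2)$ or stop at a late vertex.

Let $m$ be the least index such that this walk can stop at a late vertex without leaving $B(10r_m)$. Put $m=N-1$ if there is no smaller such index. By Eq.~(\ref{chain}),
\begin{equation}\label{piR}
\pi^R\le\prod_{k<m-1}p_k .
\end{equation}

Condition on $\mathcal F_N$ and fix $l\le N-2$. By Wilson's algorithm, $\Gamma$ consists of a path in $\Sigma$ and the loop erasure of a dual walk from $v_c$. This walk is stopped on $\Sigma$ and does not cross the revealed bonds of $T$. All late vertices lie on the loop erasure.

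Let $Q$ be the set of faces joined to $v^+$ inside $B(10r_l)$ without touching $\Sigma$. If $m=l$, the walk from $v_c$ visits $Q$ and afterwards leaves $B(r/2)$. By Eq.~(\ref{chain}), the outward journey has probability at most $\Pi=\prod_{l\le k<N-1}p_k$.

On the inward journey the walk must pass through a face $z\in\mathcal O$ just outside $B(10r_{N-1})$. Reversibility gives
\[
{\bf P}_z\{\text{hit $Q$ before }\Sigma\}\le C\,\mathcal G(z,z)\sum_{x\in Q}{\bf P}_x\{\text{hit $z$ before $\Sigma$ or a return to }Q\},
\]
where $\mathcal G$ is the Green function of the walk killed on $\Sigma$. Beurling's estimate gives $\mathcal G(z,z)\le C\ln r$. Split each path in the sum at its first exit from $B(11r_l)$. The first parts have total weight at most the conductance across the annulus of radii $10r_l$ and $11r_l$, which is bounded. The remaining part has probability at most $\Pi$. Therefore
\[
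{\bf P}\{m=l\mid\mathcal F_N\}\le C\,\Pi^2\ln r .
\]
For $q\le2$ one has $p_k^2\le p_k^{\,q}$. Equation~(\ref{piR}) then gives
\[
\langle(\pi^R)^q\rangle\le C\ln r\sum_{l\le N-1}\Big\langle\prod_{k<N-1,\ k\ne l-1}p_k^{\,q}\Big\rangle ,
\]
and Eq.~(\ref{U}) follows from Eq.~(\ref{block}). A footprint of size $r^2$ reaches distance $cr$, so the same bound holds for $\pi^S$.

\medskip
{\em Lower bound}:
Fix $\alpha>1/2$ and put $v=1/(\alpha-\frac12)$, so that $I(\alpha)=v/16$. I shall force $\ln X$ to grow with slope $v$, and show that the walk in ($\star$) then escapes with probability about $r^{-\alpha}$. Large constants $\bar s$, $M$, $y_0$ and $r_0$ are chosen afresh, in this order. They do not depend on $r$ or $L$.

(i) {\em Prescribing the slope.} With probability at least $16^{-r_0}$, the columns of height $r_0$ above the feet of $e_{j-1}$ and $e_j$ are both branches of $T$. So with at least this probability the curve begins with a vertical run of length $r_0$. Condition on this run only. At its end, $X$ and $\rho$ are both of order $r_0$. Call the width and the clock at that step $X_0$ and $s_0$.

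Put $w=\bar s^{2/3}$, and let $a_1$ be a large absolute constant. Require that
\begin{equation}\label{tube}
|\ln(X/X_0)-v(s-s_0)|\le w
\end{equation}
until $K$ first leaves $B(a_1r)$. As long as this holds, the relations $dV=2X\,ds$ and $dt=X^2ds$, with Eq.~(\ref{rad}), give $\rho\le aX$ for some $a=a(v,w)$. The Lemma thus applies at the start of each clock interval of length $\bar s$.

Consider a Brownian motion of variance $8$ started within $1$ of a line of slope $v$. By the Cameron--Martin formula, it stays within $w/2$ of the line for a time $\bar s$, and ends within $1/2$ of it, with probability at least $\exp[-v^2\bar s/16-o(\bar s)]$. By Eqs.~(\ref{rad}) and (\ref{tube}), $K$ leaves $B(a_1r)$ at a clock time
\[
s\le v^{-1}\ln r+O(1).
\]
Multiplying over the intervals shows that Eq.~(\ref{tube}) holds up to that step with probability at least $r^{-v/16-\varepsilon}$. From now on I assume this event, and take $\Omega$, $\Sigma$ and $\mathcal O$ at that step.

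(ii) {\em The channel stays open.} For each $y>0$, $D(y)$ is decreasing in time. So by Eq.~(\ref{tube}), $\ln(X/D)$ increases by at least $vu-2w$ over any clock interval of length $u$. Hence
\[
\int_{s_0}\frac{XD\,ds}{(X+D)^2}\le\int_{s_0}e^{-|\ln(X/D)|}\,ds\le C(v,w).
\]
At time $s_0$ the distance from $y$ to $\partial\Omega$ equals $y$. By Koebe's quarter theorem, this distance is always within a factor $4$ of $D/g'(y)$. Equation~(\ref{ode}) therefore gives
\begin{equation}\label{cone}
{\rm dist}(y,\partial\Omega)\ge c_1y\qquad(y>0),
\end{equation}
with $c_1=c_1(v,w)$, which I take smaller than $1/4$.

The channel is also open at the lattice scale. For $|z|\le2y_0$ with ${\rm Re}\,z>0$, one has $|g(z)-V|=O(y_0^2/r_0)$ at time $s_0$. By the first of Eqs.~(\ref{ode}), this modulus decreases while it is below $X/2$. For $r_0$ large, Eq.~(\ref{tube}) keeps it below $X/2$, so the curve never reaches $z$. The walk can therefore go from $v^+$ to $y_0$ along the bottom row with probability at least $c(y_0)$.

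(iii) {\em The walk escapes.} Put $y_k=M^ky_0$, and let $\Delta_k$ be the disc of radius $c_1y_k/2$ about $y_k$. The map $\sqrt{g-V}$ sends $\Omega$ to a half-plane. From this, the Green function of $\Omega$ between $y_k$ and $y_{k+1}$ is at least $c\sqrt{D(y_k)/D(y_{k+1})}$.

The same Green function, with pole $y_{k+1}$, is at most $C(c_1)$ outside the disc of radius $c_1y_{k+1}/4$ about the pole. By the maximum principle and Harnack's inequality, Brownian motion from any point of $\Delta_k$ hits that disc before leaving $\Omega$ with probability at least
\[
c_2\sqrt{D(y_k)/D(y_{k+1})},
\]
where $c_2$ does not depend on $M$.

By Eq.~(\ref{cone}) and Harnack's inequality, this quantity is bounded below by a constant depending on $M$. So at most a factor $2$ is lost by confining the motion to $B(M'y_{k+1})$, for a suitable $M'$. Once $y_0$ is large, the comparison principle shows that at most another factor $2$ is lost on passing to a walk that avoids $\Sigma$ and reaches $\Delta_{k+1}$.

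Let $N$ be the last index with $M'y_N\le r$. Equation~(\ref{ode}) gives $D(y_0)\ge y_0e^{-2s}\ge cr^{-2/v}$, while $D(y_N)\le r$. The walk from $v^+$ thus reaches $\Delta_N$, inside $B(r)$ and avoiding $\Sigma$, with probability at least
\begin{equation}\label{esc}
c\,(c_2/4)^N\sqrt{D(y_0)/D(y_N)}\ge c\,(c_2/4)^Nr^{-1/v-1/2}\ge r^{-\alpha-\varepsilon/2},
\end{equation}
provided $M$ is large.

By Eq.~(\ref{cone}), it then has a probability bounded below of completing the following route. It follows the axis out to $3r$, staying below height $c_1r/4$, and then travels round the annulus $5r/2<|z|<7r/2$ until it hits $\Sigma$.

(iv) {\em The remaining footprints do not interfere.} The set $\Gamma\setminus\Sigma$ is contained in the trace of a dual walk from $v_c$ stopped on $\Sigma$. This walk can enter $\mathcal O$ only through the outer arc. Start it at radius $a_1r/2$ in $\mathcal O$. It reaches $B(4r)$ before $\Sigma$ or the arc with probability $O(a_1^{-1/2})$, and it hits $\Sigma$ before the arc with probability at least $c$. Summing over repeated attempts shows that, for $a_1$ large, $\Gamma\setminus\Sigma$ avoids $\mathcal O\cap B(4r)$ with conditional probability at least $1/2$.

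On that event, the walk described in (iii) is the walk of ($\star$). Its loop erasure ends at distance more than $2r$, at a height of order $r$, so both the front and the footprint reach distance $r$.

Finally, take a site near $2r$ at a height between $c_1r/2$ and $c_1r$. The vertical segment from this site to the axis avoids $\Gamma$. It cuts the simply connected route into two parts, one containing each end of the walk. So the loop erasure crosses it an odd number of times, and the site belongs to $A_j$. Hence $|A_j|\ge cr^2$. Replacing $r$ by a constant multiple and adjusting $\varepsilon$ gives Eq.~(\ref{Lo}) for all three forecasts. This completes the proof of the Theorem.

\medskip
The thermodynamic functions of the multifractal formalism can now be read off. Take $r=L/\ln L$ and sum over the sources in the middle third of the edge. Then $\langle\sum_j\pi_j^q\rangle=L^{-\tau(q)+o(1)}$ with $\tau=\xi-1$. The `free energy' $\tau$, the `internal energy' $\alpha=\tau'$, the `specific heat' $C_q=-\tau''$ and the generalized dimensions $D_q=\tau/(q-1)$ are
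\begin{equation}
\tau=\frac{q+\sqrt q}{2}-1,\quad
\alpha=\frac12+\frac1{4\sqrt q},\quad
C_q=\frac1{8q^{3/2}},\quad
D_q=\frac{2+\sqrt q}{2+2\sqrt q},
\end{equation}
and the `entropy' is
\begin{equation}\label{f}
f(\alpha)=q\alpha-\tau=1-\frac1{16\alpha-8}.
\end{equation}

{\em The case of general $q$} (MF):
Write each forecast as $\pi_j=r^{-\alpha_j}$, so that $\alpha_j$ is the effective avalanche exponent at the source $b_j$. Since $I$ is strictly decreasing, Eq.~(\ref{main}) shows that the expected number of sources with $\alpha-\delta<\alpha_j\le\alpha$ is $L^{f(\alpha)+o(1)}$, for $\alpha$ inside the stated ranges and any fixed $\delta>0$. Thus $f$ counts sources, and is more than a formal Legendre transform.

The spectrum vanishes at $\alpha=9/16$ and increases to $1$ without attaining a maximum. The specific heat diverges as $q\downarrow0$. The negative moments are infinite, since with positive probability the source has already toppled and the forecast is zero. A breakdown of this kind was reported for diffusion-limited aggregation \cite{LS}. The monotone shape agrees with the qualitative proposal of \cite{Can}, although the functional form is different, and $\tau$ is here a moment exponent and not a tail probability.

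\medskip
{\em The case $q=1$} (SOC):
Averaging the forecast gives the ordinary avalanche statistics. Since $\xi(1)=1$, one finds ${\bf P}\{|A_j|\ge S\}=S^{-1/2+o(1)}$, which is the known boundary exponent $3/2$ \cite{IKP}. This power law comes from the point $\alpha=f=3/4$. A fraction $r^{-1/4}$ of the sources have a forecast of about $r^{-3/4}$, and these produce almost all the large avalanches.

This answers, for the present drive, the question of how well large events can be predicted, which has been studied numerically for other drives \cite{PC}. Take any of the three definitions of a large avalanche, and a small $\varepsilon>0$. The alarm $\{\pi\ge r^{-3/4-\varepsilon}\}$ is raised with probability $r^{-1/(4+16\varepsilon)+o(1)}$. For small $\delta>0$, the probability of a large avalanche without an alarm is at most
\[
r^{-(3/4+\varepsilon)\delta}\langle\pi^{1-\delta}\rangle=r^{-1-\varepsilon\delta+O(\delta^2)+o(1)} .
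\]
So the alarm catches a fraction of the large avalanches that tends to one.

Conversely, let $E$ be any alarm based on the record, with ${\bf P}(E)\le r^{-1/4-\varepsilon}$. H\"older's inequality with $q=1+\delta$ gives
\[
\langle\pi\,{\bf 1}_E\rangle\le\langle\pi^q\rangle^{1/q}\,{\bf P}(E)^{1-1/q}\le r^{-1-\varepsilon\delta+O(\delta^2)+o(1)} .
\]
Such an alarm catches a vanishing fraction. The exponent $1/4$ is therefore sharp.

\medskip
Three limitations should be stated. First, the counts of sources are expectations, and I have not proved that they concentrate in a single pile. Second, for the radius and the size the upper bound is proved only for $q\le2$. Earlier avalanches can seal off a large pocket around the source, so that a large avalanche is certain although its front is empty. A heuristic count of such pockets suggests that the exponents of $\pi^R$ and $\pi^S$ follow $\xi(q)$ up to $q=4$ and then freeze at $3$, but this is a conjecture. Third, the Theorem concerns boundary driving and conditional probabilities. It does not decide the multiscaling reported for the unconditioned size distribution under bulk driving \cite{TDS}.

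Within these limits, the link between SOC and MF sought in \cite{Can} holds as a theorem for the original sandpile. Both arise from one Brownian motion, the logarithm of the width of the channel left by earlier avalanches. Its large deviations give the spectrum (\ref{f}), and one point of that spectrum gives the critical power law.

\end{document}
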